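\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Asymptotically linear solutions without Morawetz estimates]
{Asymptotically linear solutions of the 2-d nonlinear Schr\"odinger and
Hartree equations without Morawetz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmer and Tzirakis showed that every $H^1$ solution of the free Schr\"odinger
equation on $\R^2$ is approached in $H^1$, as $t\to+\infty$, by a solution of
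the defocusing nonlinear Schr\"odinger equation with power $2<p<3$, and by a
solution of the defocusing Hartree equation with exponent $1<\gamma<2$. Their
proof uses interaction Morawetz estimates to make up for the non-integrable
decay of free waves. We give a short proof that needs no Morawetz estimate and
treats the two equations together. It rests on one elementary lemma for the
linear equation with a real potential, which follows from the local
conservation of mass. The lemma does not involve the sign of the potential, so
the theorem extends to the focusing equations.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the large-time behavior of $H^1(\R^2)$ solutions to the
defocusing nonlinear Schr\"odinger equation (NLS) and the defocusing Hartree
equation. We write both in the form
\begin{equation}\label{E:eq}
i\partial_t u+\Delta u=V(u)u,\qquad
V(u)=\begin{cases}
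|u|^{p-1} & \text{(NLS)},\\
|x|^{-\gamma}\star|u|^2 & \text{(Hartree)},
\end{cases}
\end{equation}
where $p>1$ and $0<\gamma<2$. Solutions are global, and they conserve the mass
$\|u\|_{L^2}^2$ and the energy
\[
E(u)=\frac12\|\nabla u\|_{L^2}^2+G(u),\qquad G(u)=c\int V(u)|u|^2\,dx\ge0,
\]
with $c=1/(p+1)$ for NLS and $c=1/4$ for Hartree. Let $U(t)=e^{it\Delta}$. The
first step toward a wave operator on $H^1$ is to decide whether a prescribed
free wave $U(t)u_+$ is the asymptotic state of some solution of \eqref{E:eq}.

The answer depends on the exponent. For $p\le2$ or $\gamma\le1$ the interaction
is long-range and nonzero asymptotically free solutions are not available; see
Strauss \cite{St}, Barab \cite{B}, Glassey \cite{G} and Hayashi-Tsutsumi
\cite{HaT}. For $p\ge3$ a contraction in Strichartz spaces produces the
solution. In the remaining, $L^2$ subcritical, range the known contraction
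arguments ask for more than $u_+\in H^1$. They use either a weight (see
\cite[Chapter 7]{C}, and \cite{GSWY} for recent work in 3-d) or a randomization
of $u_+$ (Murphy \cite{M}, Nakanishi-Yamamoto \cite{NY}). For arbitrary final
data, Nakanishi \cite{N} constructed solutions of NLS by compactness in
dimensions three and higher. The two-dimensional case is the following theorem.

\begin{theorem}[Holmer-Tzirakis \cite{HT}]\label{T:main}
Consider \eqref{E:eq} on $\R^2$, with $2<p<3$ for NLS or $1<\gamma<2$ for
Hartree. Let $u_+\in H^1$ and $v(t)=U(t)u_+$. Then \eqref{E:eq} has a strong
solution $u\in C(\R;H^1)$ such that
\[
\lim_{t\to+\infty}\|u(t)-v(t)\|_{H^1}=0 .
\]
\end{theorem}

The difficulty in 2-d is that the pairing of the nonlinearity with a free wave
is only $O(t^{-1})$, which is not integrable. Holmer and Tzirakis gain a power
of $t$ from the interaction Morawetz estimate of Colliander-Grillakis-Tzirakis
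\cite{CGT} and Planchon-Vega \cite{PV}, and from a Hartree analogue that they
prove (see also Ginibre-Velo \cite{GV2}). We know of no other proof of Theorem
\ref{T:main}.

Our proof modifies the test function instead of proving that the solution
decays. Divide a bounded region of velocity space into squares of side $\delta$.
During a time interval $[s,2s]$, each square corresponds to a tube in
space-time, and there are about $\delta^{-2}$ tubes. The mass of an $H^1$
solution travels with bounded mean speed, so the \emph{largest} masses attained
in the individual tubes add up to only $O(\delta^{-1})$. Hence few tubes ever
hold much mass, and we can delete those from the test function at a small cost
in $L^2$. On the other tubes the solution is small in $L^p$. This is Lemma
\ref{L:decay}, and it replaces both Morawetz estimates and both weak time-decay
lemmas of \cite{HT}.

The rest of the argument is also shorter. We show that the approximating
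solutions are uniformly close to $v$ in $H^1$ \emph{before} taking a limit, and
then use compactness at the single time $t=0$. The Arzel\`a-Ascoli and diagonal
arguments, the distributional solutions, and the regularity theory for such
solutions in \cite{HT} are not needed. The same proof covers the focusing
equations (Remark \ref{R:focusing}), a case that we have not found in the
literature. It says nothing about the uniqueness of $u$ or about dimension one.

Several ingredients are borrowed. The approximating solutions, and the use of
conservation laws to turn weak convergence into strong convergence, come from
Nakanishi \cite{N}, as presented in \cite{HT}. The asymptotic form \eqref{E:Phi}
of a free wave is classical \cite{D}, and pairing a solution with it is in the
spirit of Tsutsumi-Yajima \cite{TY}. Testing against packets that follow rays is
the method of Ifrim-Tataru \cite{IT}, and \eqref{E:good} is the argument of
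Lions' vanishing lemma \cite{L}. Statements related to Corollary \ref{C:weak}
were proved by Soffer-Wu \cite{SW}, in dimensions three and higher or for
localized interactions, and by Soffer \cite{So}, for radial solutions of a
saturated NLS in 2-d. The step that we believe to be new is the counting and
deletion of tubes.

\section{A weak time-decay bound}\label{S:decay}

We write $\la f,g\ra=\int f\bar g\,dx$, also for the duality between $H^1$ and
$H^{-1}$. We set $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2$ and
$p'=p/(p-1)$.

Fix $2<p<3$ and $K>0$. In this section $V=V(t,x)$ is any \emph{real} potential,
and $w\in C(\R;H^1)\cap C^1(\R;H^{-1})$ satisfies, for all $t$,
\begin{equation}\label{E:lin}
i\partial_tw+\Delta w=Vw,\qquad \|w(t)\|_{H^1}+\|V(t)\|_{L^{p'}}\le K .
\end{equation}
Let $\theta(t,x)$ be real and smooth with bounded derivatives of all orders
$\geq 0$ on the time interval considered. The integral $\int\theta V|w|^2\,dx$
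converges, since $H^1\subset L^{2p}$, and it is real. Pairing the equation with
$\theta w\in H^1$ therefore gives the local conservation of mass,
\begin{equation}\label{E:mass}
\frac{d}{dt}\int\theta|w|^2\,dx
=\int\Big(\partial_t\theta\,|w|^2+2\nabla\theta\cdot\Im(\bar w\nabla w)\Big)dx .
\end{equation}
Our test functions are
\begin{equation}\label{E:Phi}
\Phi_ta(x)=t^{-1}e^{i|x|^2/4t}\,a(x/t),\qquad a\in C_c^\infty(\R^2),\quad t>0 .
\end{equation}
The map $\Phi_t$ preserves the $L^2$ norm, and differentiation gives
$(\partial_t-i\Delta)\Phi_ta=-it^{-2}\Phi_t\Delta a$. By \eqref{E:lin} and
H\"older's inequality,
\begin{equation}\label{E:pair}
\begin{aligned}
\Big|\frac{d}{dt}\la w,\Phi_ta\ra\Big|
&=\big|\la w,(\partial_t-i\Delta)\Phi_ta\ra-i\la Vw,\Phi_ta\ra\big|\\
&\le Kt^{-2}\|\Delta a\|_{L^2}+Kt^{-1}\|a(\cdot/t)\,w(t)\|_{L^p}.
\end{aligned}
\end{equation}

\begin{lemma}[Weak time-decay bound]\label{L:decay}
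Suppose that \eqref{E:lin} holds, and let $\beta=\frac{p-2}{12p}$. For
$a\in C_c^\infty(\R^2)$ and $1\le s\le t$,
\[
\big|\la w(t),\Phi_ta\ra-\la w(s),\Phi_sa\ra\big|\lesssim s^{-\beta},
\]
with an implicit constant that depends only on $a$, $p$ and $K$.
\end{lemma}

\begin{proof}
By summing over dyadic intervals, we may assume $t\le2s$. Put $\delta=s^{-1/3}$.
Fix $\chi\in C_c^\infty((-1,1)^2)$ with $\sum_{k\in\mathbb Z^2}\chi(\cdot-k)=1$,
and for $\sigma\in[s,2s]$ define
\[
a_k(y)=a(y)\chi(y/\delta-k),\qquad w_k(\sigma,x)=a_k(x/\sigma)\,w(\sigma,x).
\]
Then $a=\sum_ka_k$ is a finite sum, and
$|\partial^\alpha a_k|\lesssim\delta^{-|\alpha|}$ for $|\alpha|\le2$. Each $a_k$
is supported in a square of side $2\delta$, and no point lies in more than four
of the supports.

Since $a$ has compact support, the first derivatives of $a_k(x/\sigma)$ in $x$
and in $\sigma$ are $O((\delta s)^{-1})$, and $\delta s\ge1$. The bounded
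overlap, and \eqref{E:mass} with $\theta=|a_k(x/\sigma)|^2$, thus give
\begin{equation}\label{E:sums}
\sum_k\|w_k(\sigma)\|_{H^1}^2\lesssim1,\qquad
\sum_k\Big|\frac{d}{d\sigma}\|w_k(\sigma)\|_{L^2}^2\Big|\lesssim\frac1{\delta s}.
\end{equation}
Let $m_k=\max_{s\le\sigma\le2s}\|w_k(\sigma)\|_{L^2}^2$. Integrating the second
bound over $[s,2s]$, and using the first at $\sigma=s$, we find that
$\sum_km_k\lesssim\delta^{-1}$.

Call $k$ \emph{good} if $m_k\le\delta^{1/2}$, and let
$b=\sum_{k\text{ good}}a_k$. Only $O(\delta^{-3/2})$ indices are not good, so
$a-b$ is a bounded function supported on a set of area $O(\delta^{1/2})$. Hence
\begin{equation}\label{E:b}
\|a-b\|_{L^2}\lesssim\delta^{1/4},\qquad\text{and also}\qquad
\|\Delta b\|_{L^2}\lesssim\delta^{-2}=s\delta .
\end{equation}
As $2<p<3$, the Gagliardo-Nirenberg inequality gives
\[
\|f\|_{L^p}^p\lesssim\|f\|_{L^2}^2\|\nabla f\|_{L^2}^{p-2}
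\le\|f\|_{L^2}^{p-2}\|f\|_{H^1}^2 .
\]
With the bounded overlap and \eqref{E:sums}, this yields
\begin{equation}\label{E:good}
\|b(\cdot/\sigma)\,w(\sigma)\|_{L^p}^p
\lesssim\sum_{k\text{ good}}\|w_k(\sigma)\|_{L^p}^p
\lesssim\sum_{k\text{ good}}m_k^{\frac{p-2}2}\|w_k(\sigma)\|_{H^1}^2
\lesssim\delta^{\frac{p-2}4}.
\end{equation}
Now integrate \eqref{E:pair}, with $b$ in place of $a$, over
$[s,t]\subset[s,2s]$. By \eqref{E:b} and \eqref{E:good},
\[
\big|\la w(t),\Phi_tb\ra-\la w(s),\Phi_sb\ra\big|
\lesssim\delta+\delta^{\frac{p-2}{4p}}.
\]
Replacing $b$ by $a$ changes the left side by at most
$2K\|a-b\|_{L^2}\lesssim\delta^{1/4}$. All three powers of $\delta$ are at most
$\delta^{\frac{p-2}{4p}}=s^{-\beta}$.
\end{proof}

\begin{corollary}\label{C:weak}
For each $\phi\in H^{-1}$,
\[
\la U(-t)w(t)-U(-s)w(s),\phi\ra\to0\qquad\text{as }s,t\to+\infty,
\]
uniformly over all $w$ and $V$ that satisfy \eqref{E:lin}.
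\end{corollary}

\begin{proof}
Since $\|U(-t)w(t)\|_{H^1}\le K$, we may assume by density that
$\hat\phi\in C_c^\infty$. The transform
$\mathcal F\phi(y)=(4\pi i)^{-1}\int e^{-iy\cdot z/2}\phi(z)\,dz$ is unitary on
$L^2$, and $a=\mathcal F\phi$ belongs to $C_c^\infty$. Expanding the square in
the kernel of $U(t)$ gives $U(t)\phi=\Phi_t\mathcal F(e^{i|z|^2/4t}\phi)$.
Therefore
\[
\big|\la U(-t)w(t),\phi\ra-\la w(t),\Phi_ta\ra\big|
\le K\|(e^{i|z|^2/4t}-1)\phi\|_{L^2}\to0,
\]
and Lemma \ref{L:decay} finishes the proof.
\end{proof}

\section{Basic properties of the equations}\label{S:basic}

From now on the exponents are those of Theorem \ref{T:main}. In the Hartree case
we \emph{define} $p=1+\gamma$, so that $2<p<3$ for both equations.

We take for granted the Strichartz estimates and the standard Cauchy theory
(Kato \cite{K}, Ginibre-Velo \cite{GV1}; see \cite[Chapters 2--4 and 6]{C}):
\emph{for any $t_0\in\R$ and $f\in H^1$, equation \eqref{E:eq} has a solution
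$w\in C(\R;H^1)\cap C^1(\R;H^{-1})$ with $w(t_0)=f$ whose mass and energy are
constant.} We also use the following routine facts.

\begin{lemma}\label{L:basic}
Let $M>0$.
\begin{enumerate}
\item If $\|f\|_{H^1}\le M$, then $\|V(f)\|_{L^{p'}}\lesssim_M1$ and
$G(f)\lesssim_M\|f\|_{L^{2p}}^2$.
\item If $v(t)=U(t)u_+$ with $u_+\in H^1$, then $\|v(t)\|_{L^{2p}}\to0$ and
$G(v(t))\to0$ as $t\to+\infty$.
\item If two solutions $w,\tilde w$ of \eqref{E:eq} are bounded by $M$ in $H^1$,
then for $t\ge0$
\[
\|w(t)-\tilde w(t)\|_{L^2}\lesssim_{M,t}\|w(0)-\tilde w(0)\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $H^1\subset L^r$ for $2\le r<\infty$.

(1) For NLS, $\|V(f)\|_{L^{p'}}=\|f\|_{L^p}^{p-1}$. For Hartree, $|x|^{-\gamma}$
is in $L^1$ on the unit disc, and in $L^{p'}$ outside it because
$\gamma p'=1+\gamma>2$. Young's inequality then gives
$\|V(f)\|_{L^{p'}}\lesssim\|f\|_{L^{2p'}}^2+\|f\|_{L^2}^2$. The bound on $G$
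follows from H\"older's inequality.

(2) The first limit holds for Schwartz data by the dispersive estimate, and for
$H^1$ data by density. The second then follows from (1).

(3) Take $r=p+1$ for NLS and $r=8/(4-\gamma)$ for Hartree, and let
$\frac1q+\frac1r=\frac12$, so that $q>2$. Put $d=w-\tilde w$. The H\"older and
Hardy-Littlewood-Sobolev inequalities give
$\|V(w)w-V(\tilde w)\tilde w\|_{L^{r'}}\lesssim_M\|d\|_{L^r}$. On
$I=[t_0,t_0+\tau]$ the Strichartz estimates then give
\[
\|d\|_{L_I^\infty L_x^2}+\|d\|_{L_I^qL_x^r}
\lesssim_M\|d(t_0)\|_{L^2}+\tau^{1-\frac2q}\|d\|_{L_I^qL_x^r}.
\]
Absorb the last term by taking $\tau=\tau(M)$ small, and iterate.
\end{proof}

\section{The compactness argument}\label{S:proof}

We now prove Theorem \ref{T:main}. For $N\in\mathbb N$, let $w_N$ be the
solution of \eqref{E:eq} with $w_N(N)=v(N)$. Conservation of mass and energy
gives, for all $t$,
\begin{equation}\label{E:energy}
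\|w_N(t)\|_{H^1}^2-\|u_+\|_{H^1}^2=2G(v(N))-2G(w_N(t))\le2G(v(N)).
\end{equation}
By Lemma \ref{L:basic}(1), every $w_N$ therefore satisfies \eqref{E:lin} with
the potential $V(w_N)$ and with one constant $K$, independent of $N$.

\medskip
\noindent\textbf{Assertion 1}. The quantity
$\epsilon(t)=\sup_{N\ge t}\|w_N(t)-v(t)\|_{H^1}$ tends to $0$ as $t\to+\infty$.

\smallskip
\noindent\textit{Proof of Assertion 1}. Let $f=U(-t)w_N(t)$ and
$\phi=(1-\Delta)u_+\in H^{-1}$. Since $u_+=U(-N)w_N(N)$, we obtain from
\eqref{E:energy} that
\begin{align*}
\|w_N(t)-v(t)\|_{H^1}^2
&=\|f\|_{H^1}^2-\|u_+\|_{H^1}^2+2\Re\la u_+-f,\phi\ra\\
&\le2G(v(N))+2\Re\la U(-N)w_N(N)-U(-t)w_N(t),\phi\ra .
\end{align*}
Both terms tend to $0$ as $N\ge t\to+\infty$, the first by Lemma
\ref{L:basic}(2) and the second by Corollary \ref{C:weak}. \qed

\medskip
\noindent\textbf{Assertion 2}. A subsequence of $w_N(0)$ converges in $L^2$ to
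some $u_0\in H^1$.

\smallskip
\noindent\textit{Proof of Assertion 2}. Fix a smooth function $0\le\eta\le1$
that equals $0$ for $|x|\le1/2$ and $1$ for $|x|\ge1$. Apply \eqref{E:mass} on
$[0,t]$ with $\theta=\eta(x/R)$. For $N\ge t$,
\begin{align*}
\int_{|x|>R}|w_N(0)|^2\,dx
&\le\int_{|x|>R/2}|w_N(t)|^2\,dx+\frac{CK^2t}{R}\\
&\le2\epsilon(t)^2+2\int_{|x|>R/2}|v(t)|^2\,dx+\frac{CK^2t}{R}.
\end{align*}
Letting $N$, then $R$, then $t$ tend to infinity, we get
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\int_{|x|>R}|w_N(0)|^2\,dx=0 .
\]
By Rellich's theorem, a subsequence of $w_N(0)$ converges weakly in $H^1$ and
strongly in $L^2_{\mathrm{loc}}$. The last display shows that it converges in
$L^2$. \qed

\medskip
Let $u\in C(\R;H^1)$ be the solution of \eqref{E:eq} with $u(0)=u_0$. It is
bounded in $H^1$ by the conservation laws. Fix $t\ge0$. Along the subsequence,
Lemma \ref{L:basic}(3) shows that $w_N(t)\to u(t)$ in $L^2$, and hence weakly in
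$H^1$. By weak lower semicontinuity of the norm,
\[
\|u(t)-v(t)\|_{H^1}\le\liminf_{N}\|w_N(t)-v(t)\|_{H^1}\le\epsilon(t).
\]
Together with Assertion 1, this proves Theorem \ref{T:main}. \qed

\begin{remark}[The focusing equations]\label{R:focusing}
Theorem \ref{T:main} also holds for $i\partial_tu+\Delta u=-V(u)u$, whose energy
is $\frac12\|\nabla u\|_{L^2}^2-G(u)$. The Gagliardo-Nirenberg and
Hardy-Littlewood-Sobolev inequalities give
$G(f)\le C(\|f\|_{L^2})\|\nabla f\|_{L^2}^{p-1}$. Since $p-1<2$, solutions are
again global, and $u$ and the $w_N$ are uniformly bounded in $H^1$. The only
other change is in Assertion 1, because the upper bound in \eqref{E:energy}
becomes $2G(w_N(t))$. To control this term, first run the proof of Assertion 1
with $L^2$ in place of $H^1$ and $\phi=u_+$, which uses only conservation of
mass. This shows that $w_N(t)-v(t)\to0$ in $L^2$ as $N\ge t\to+\infty$, and so
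also in $L^{2p}$ by interpolation. Lemma \ref{L:basic}(1),(2) then gives
$G(w_N(t))\to0$, and the proof continues as before.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} J.~E. Barab, \emph{Nonexistence of asymptotically free solutions for
a nonlinear Schr\"odinger equation}, J. Math. Phys. 25 (1984), 3270--3273.

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant
Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products
and correlation estimates with applications to nonlinear Schr\"odinger
equations}, Comm. Pure Appl. Math. 62 (2009), 920--968.

\bibitem{D} J.~D. Dollard, \emph{Quantum-mechanical scattering theory for
short-range and Coulomb interactions}, Rocky Mountain J. Math. 1 (1971), 5--88.

\bibitem{GV1} J. Ginibre and G. Velo, \emph{On a class of non linear
Schr\"odinger equations with non local interaction}, Math. Z. 170 (1980),
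109--136.

\bibitem{GV2} J. Ginibre and G. Velo, \emph{Quadratic Morawetz inequalities and
asymptotic completeness in the energy space for nonlinear Schr\"odinger and
Hartree equations}, arXiv:0807.0367.

\bibitem{G} R.~T. Glassey, \emph{Asymptotic behavior of solutions to certain
nonlinear Schr\"odinger-Hartree equations}, Comm. Math. Phys. 53 (1977), 9--18.

\bibitem{GSWY} Y. Guo, J. Shen, Y. Wu and C. Yang, \emph{Global theory for NLS
in the weighted spaces II: final data problem}, arXiv:2609.37785.

\bibitem{HaT} N. Hayashi and Y. Tsutsumi, \emph{Scattering theory for Hartree
type equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 187--213.

\bibitem{HT} J. Holmer and N. Tzirakis, \emph{Asymptotically linear solutions in
$H^1$ of the 2-d defocusing nonlinear Schr\"odinger and Hartree equations},
J. Hyperbolic Differ. Equ. 7 (2010), 117--138; arXiv:0805.2925.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global bounds for the cubic nonlinear
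Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity 28 (2015),
2661--2675.

\bibitem{K} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H.
Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The locally compact case, part 2}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{M} J. Murphy, \emph{Random data final-state problem for the
mass-subcritical NLS in $L^2$}, arXiv:1703.09849.

\bibitem{N} K. Nakanishi, \emph{Asymptotically-free solutions for the
short-range nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 32 (2001),
1265--1271.

\bibitem{NY} K. Nakanishi and T. Yamamoto, \emph{Randomized final-data problem
for systems of nonlinear Schr\"odinger equations and the Gross-Pitaevskii
equation}, arXiv:1805.05589.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and
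applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{So} A. Soffer, \emph{Existence of nontrivial weakly localized
asymptotic states for focusing NLS}, arXiv:2612.38164.

\bibitem{SW} A. Soffer and X. Wu, \emph{On the large time asymptotics of
Schr\"odinger type equations with general data}, arXiv:2203.00724.

\bibitem{St} W.~A. Strauss, \emph{Nonlinear scattering theory}, in Scattering
Theory in Mathematical Physics, Reidel, 1974, 53--78.

\bibitem{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of
nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. 11 (1984), 186--188.

\end{thebibliography}

\end{document}
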